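\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\cS{{\mathcal S}}\def\cA{{\mathcal A}}\def\cM{{\mathcal M}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stable breathers in a zig-zag polymer of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar zig-zag chain of point masses with harmonic springs between nearest and next-nearest neighbours is studied. For the mass pattern $MMm$ and every ratio $m/M\le 1/10$, an exponentially localized, spectrally stable breather is proved to exist at every energy below a threshold which depends neither on the mass ratio nor on the length of the chain. The infinite chain is included. For suitable bond angles and weak next-nearest neighbour springs, the same is proved for equal masses. The breathers are obtained by maximizing a symplectic area at fixed energy, and their stability follows from this maximum property.
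\end{abstract}

\section{Introduction}

Discrete breathers, i.e.\ time-periodic and spatially localized motions, are a possible means of storing energy in a polymer. Kastner and L\'azaro \cite{KL} computed them in a zig-zag chain of 23 particles, by numerical continuation from the anticontinuous limit of infinitely heavy masses. They found a region of stable breathers which becomes very narrow as the masses become equal. A proof for long chains meets two obstacles:
\begin{enumerate}
\item sound and bending waves have arbitrarily low frequencies, so their Floquet multipliers accumulate at the multiplier $1$ of the breather;
\item a small energy does not keep the chain close to a straight configuration.
\end{enumerate}

The closest rigorous result known to us is due to James and Noble \cite{JN08}. Extending the method of \cite{MA,LSM}, they prove existence of breathers in planar Euclidean invariant systems of finitely many particles as the mass ratio tends to zero. For diatomic chains moving on a line, small breathers are known at arbitrary mass ratios \cite{JN04}. Zig-zag chains of equal masses have been treated by formal asymptotics and simulation \cite{MSL}. Arioli and Koch \cite{AK} give computer-assisted proofs of spectral stability for individual breathers of scalar chains; their stable examples have an on-site potential, which removes the first obstacle.

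Here both existence and stability are proved, on an explicit interval of mass ratios and uniformly in the length of the chain. Several known ideas enter. Variational constructions of breathers appear in \cite{AKK,W99}. Our functional is Poincar\'e's generating function \cite{W72}. That an extremal periodic orbit is elliptic under a pinching condition is an idea of Ekeland \cite{Ek}, who treats convex energy surfaces in finite dimension. Controlling concentration by a Morse index is familiar from elliptic equations \cite{BL}. No theorem from these works is needed below.

\section{The model}

Particles of masses $m_n$ have positions $q_n\in\mathbb R^2$. A \emph{bond} $b$ is a pair $\{n,n+1\}$ or $\{n,n+2\}$, with rest length $\ell_b$ and stiffness $k_b$. The Hamiltonian is
\[
H=\sum_n\frac{|p_n|^2}{2m_n}+\frac12\sum_b k_br_b^2,\qquad
r_{\{n,n'\}}=|q_n-q_{n'}|-\ell_{\{n,n'\}} .
\]
The chain has $N$ particles and free ends, or is doubly infinite ($N=\infty$). The zig-zag is the equilibrium in which all $r_b$ vanish and consecutive triangles lie on opposite sides of their common edge. Two sets of parameters are considered.
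\begin{itemize}
\item[(A)] $\ell_b=k_b=1$, and the masses are $MMmMM\dots mMM$ with $m=1$ and $0<\mu=m/M\le1/10$. Here $N=5,8,11,\dots$ or $\infty$.
\item[(B)] All masses are $1$, and $5\le N\le\infty$. Nearest neighbour bonds have $\ell_b=k_b=1$. The others have $\ell_b=2\sin(\theta/2)$ and $k_b=k$, where $0<|\cos\theta|<5/13$ and $k>0$ is sufficiently small, depending on $\theta$.
\end{itemize}
Case (A) is the model of \cite{KL}, with the argument of its potential $\frac12x^2$ read as the elongation from a common rest length. Case (B) includes the tetrahedral bond angle.

We use the variables $x_n=\sqrt{m_n}\,q_n$, $y=\dot x$, $z=(x,y)$, in which $H=\frac12\|y\|^2+W(x)$. Norms are those of $\ell^2$ unless indicated otherwise. Let $K$ be the Hessian of $W$ at the zig-zag. Its spectrum will be seen to consist of an acoustic and an optical part, and $\lambda_*$ denotes the bottom of the latter.

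\section{Existence and stability of breathers}

The question to be answered is: \emph{do stable breathers survive at a fixed mass ratio, however long the chain is?}

\begin{theorem}
There are $E_0,c,C>0$, absolute in case (A) and depending only on $\theta,k$ in case (B), with the following property. For every $N$, including $N=\infty$, and every $0<E\le E_0$, there is a periodic solution of energy $E$ and angular frequency $\omega$ such that
\begin{itemize}
\item[(i)] $cE^2\le\lambda_*-\omega^2\le CE$;
\item[(ii)] $|y_n(t)|+\sum_{b\ni n}|r_b(t)|\le C_E\,e^{-cE^2|n-n_0|}$ for some site $n_0$, where $C_E$ depends on $E$ and the parameters, but not on $N$;
\item[(iii)] every solution of the linearized equations obeys $\|\zeta(t)\|\le C(1+|t|)^3\|\zeta(0)\|$. In particular, the whole Floquet spectrum lies on the unit circle.
\end{itemize}
\end{theorem}

In Secs.~3.1--3.4 the theorem is derived from two conditions, which are verified in Secs.~3.5 and 3.6. The constants $c,C$ may change from line to line, but keep the stated uniformity.

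\subsection{Two conditions on the band edge}

To reach $N=\infty$ we shall need \emph{graded} chains, which may be finite, semi-infinite or infinite. In these, each $m_n$ is divided by a number $\sigma_n\in[1,\bar\sigma]$, for a fixed $\bar\sigma>1$. In case (A), $\sigma_n$ is required to be constant on each triple $MmM$. The first condition is on the phonons.

\medskip\noindent
\textbf{(G)} \emph{There are $\Lambda_0<\Lambda_-<\Lambda_+<\Lambda_1$ with $4\Lambda_0<\Lambda_-$ and $4\Lambda_1<9\Lambda_-$ such that $\spec K\subset[0,\Lambda_0]\cup[\Lambda_-,\Lambda_1]$ for all graded chains. Without grading, $\lambda_*<\Lambda_+$, and for $N=\infty$ also $\lambda_*<\bar\sigma\Lambda_-$.}
\medskip

For the second condition we introduce coordinates which ignore the global bending of the chain. Write a loop of period $T=2\pi/\omega$ as
\[
q_n(t)=\bar q_n+m_n^{-1/2}O_nw_n(\omega t).
\]
Here $\bar q$ is the time average, and $O_n$ rotates the \emph{frame} at $n$ of the zig-zag into that of $\bar q$. The frame is the bisector of the bonds $\{n,n\pm1\}$, or the only such bond at an end. Up to a rigid motion, $\bar q$ is determined by its bond lengths $\ell_b+\rho_b$, and these are independent variables. Thus the loop is described by $U=(\rho,w)$, with $w$ of period $2\pi$ and mean zero. The map $x(\cdot)\mapsto U$ has finite range and bounded derivative. Let $|U_n|=\|w_n\|_{H^2}+\sum_{b\ni n}|\rho_b|$, and let $\|U\|_p$ be the $\ell^p$ norm of this sequence. Gradients are measured with $L^2$ in place of $H^2$.

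Put $\lambda=\omega^2$. Periodic solutions are the critical points of
\[
\cS(U)=\frac1{2\pi}\int_0^{2\pi}\Big(\frac12\sum_bk_br_b^2-\frac\lambda2\sum_n|w_n'|^2\Big)\,d\tau .
\]
Each $r_b$ is an analytic function of a few neighbouring variables, with uniform bounds. We write $\nabla\cS=\cL U+\cN(U)$, and $\cN_2$ for the quadratic part of $\cN$. The operator $\cL$ multiplies $\rho_b$ by $k_b$ and acts as $K-j^2\lambda$ on the $j$-th harmonic of $w$. For $\lambda$ near $[\Lambda_-,\Lambda_+]$ it has a bounded inverse away from the first harmonic, by (G).

Split $U=U_1+U_2$, where $U_1=(0,\re\psi e^{i\tau})$ is the first harmonic, and let $\nu=\|\psi\|_4$. If $\nu$ is small and $\|U_2\|_2\le C\nu^2$, Taylor's formula and H\"older's inequality give, for $0\le h\le1$,
\begin{align}
\cS(hU_1+h^2U_2)&=\tfrac14h^2\la(K-\lambda)\psi,\psi\ra+h^4F(\psi,U_2)+O(\nu^5),\label{e1}\\
\nabla\cS(hU_1+h^2U_2)&=h\,\cL U_1+h^2\big(\cL U_2+\cN_2(U_1)\big)+O(\nu^3).\label{e2}
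\end{align}
The same error bounds hold for two derivatives in $h$. The term in $h^3$ is absent from \eqref{e1} because its time average vanishes. The function $F(\psi,\cdot)$ is quadratic, with gradient $\cL U_2+\cN_2(U_1)$. Let $Q(\psi)$ be its stationary value. The second condition says that the band edge is softening.

\medskip\noindent
\textbf{(S)} \emph{There are $\eta,c>0$ such that, for all graded chains, all $\lambda\in[\Lambda_-,\Lambda_+]$ and all complex $\psi\in\ell^2$,}
\[
\|(K-\lambda)\psi\|_4\le\eta\|\psi\|_4\quad\Longrightarrow\quad Q(\psi)\le-c\|\psi\|_4^4 .
\]
With smaller constants, (S) then holds for $\lambda$ in a neighbourhood of this interval.

To compute $Q$, let $e_{b,n}$ be the unit vector along $b$ pointing towards its end $n$, let $\perp$ denote rotation by $\pi/2$, and set
\[
\xi_n=m_n^{-1/2}\psi_n,\qquad s_b=\sum_{n\in b}e_{b,n}\cdot\xi_n,\qquad t_b=\sum_{n\in b}e_{b,n}^\perp\cdot\xi_n .
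\]
Let $\alpha_{b,n}(\rho)$ be the linearized change of the angle from $b$ to the frame at $n$. Ordered by powers of $h$,
\[
r_b=hs_b+h^2\Big(\rho_b+\tilde s_b+\frac{t_b^2}{2\ell_b}\Big)
+h^3\Big(\frac{t_b\tilde t_b}{\ell_b}-\frac{s_bt_b^2}{2\ell_b^2}+\sum_{n\in b}\alpha_{b,n}\,e_{b,n}\cdot\xi_n^\perp\Big)+\dots
\]
In this line only, $s,t,\xi$ stand for the real oscillations, and a tilde marks the higher harmonics. We square and average. Harmonics above the second are not forced. The amplitude $\tilde\psi$ of the second enters $F$ through $\frac18\re\la Z,\tilde\psi\ra-\frac14\la(4\lambda-K)\tilde\psi,\tilde\psi\ra$, where
\[
\sqrt{m_n}\,Z_n=\sum_{b\ni n}\frac{k_b}{\ell_b}\big(t_b^2e_{b,n}+2s_bt_be_{b,n}^\perp\big).
\]
The result is $Q=\min_\rho Q_0+Q_1+Q_2$, with
\begin{align*}
Q_0&=\frac12\sum_bk_b\Big[\Big(\rho_b+\frac{|t_b|^2}{4\ell_b}\Big)^2+\sum_{n\in b}\alpha_{b,n}(\rho)\re\big(\bar s_b\,e_{b,n}\cdot\xi_n^\perp\big)\Big],\\
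Q_1&=\sum_b\frac{k_b}{\ell_b^2}\Big[\frac{|t_b|^4}{64}-\frac{|s_bt_b|^2}8-\frac{\re(s_b^2\bar t_b^{\,2})}{16}\Big],\\
Q_2&=\frac1{64}\la Z,(4\lambda-K)^{-1}Z\ra .
\end{align*}

Until the end of Sec.~3.4, (G) and (S) are assumed.

\begin{lemma}\label{small}
Let $U\ne0$ be a critical point of $\cS$ on a graded chain, with $\|U\|_2$ small and $\lambda$ close to $[\Lambda_-,\Lambda_+]$. Then $\nu>0$, $\cS(U)>0$ and $\dist(\lambda,\spec K)\le C\nu^2$. Moreover, $Y=U_1+2U_2$ satisfies
\[
\la\cS''(U)Y,Y\ra\le-c\nu^4,\qquad\|\cS''(U)Y\|\le C\nu^3 .
\]
\end{lemma}

\begin{proof}
Inverting $\cL$ gives $\|U_2\|_2\le C\|U\|_4^2$. Hence $\|U\|_4\le C\nu$ and $\|U_2\|_2\le C\nu^2$. By \eqref{e2}, both $\cL U_1$ and $\cL U_2+\cN_2(U_1)$ are $O(\nu^3)$. The first bound gives the distance to the spectrum and makes (S) applicable. The second gives $F=Q+O(\nu^6)$. Call the function in \eqref{e1} $f(h)$. Since $f'(1)=0$, the coefficient of $h^2$ is $-2Q+O(\nu^5)$. Therefore
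\[
\cS(U)=f(1)=-Q+O(\nu^5),\qquad\la\cS''Y,Y\ra=f''(1)=8Q+O(\nu^5).
\]
The last assertion follows by differentiating \eqref{e2} at $h=1$.
\end{proof}

\subsection{Variational construction at fixed energy}

Here and in Sec.~3.3 the chain is finite and graded, with $\lambda_*\le\Lambda_+$. Put $T_*=2\pi/\sqrt{\lambda_*}$. Let $X=J\nabla H=(y,-\nabla W)$ be the vector field and $\varphi_t$ its flow. Let $\Sigma_E$ be the set of states of energy $E$ whose triangles are oriented as in the zig-zag. For small $E$ it is invariant, it is compact modulo translations, and $\|X\|\le C\sqrt E$ on it.

For a path on $[0,T]$ define
\[
I=\int_0^T(H-y\cdot\dot x)\,dt+\tfrac12\big(y(0)+y(T)\big)\cdot\big(x(T)-x(0)\big).
\]
Let $\Phi(z,T)$ be its value on the orbit starting at $z$. Then $\cA=TH-\Phi$ is the symplectic area enclosed by the orbit and its chord. With $\Delta=\varphi_Tz-z$ and $\cM=D\varphi_T(z)$, integration by parts gives
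\begin{equation}\label{dphi}
d\Phi=H\,dT+\tfrac12\big\la J^{-1}\Delta,\,(1+\cM)\,dz+X(\varphi_Tz)\,dT\big\ra .
\end{equation}
In particular, since $H(\varphi_Tz)=H(z)$,
\begin{equation}\label{dT}
\partial_T\cA=\tfrac12\la\Delta,\nabla H(\varphi_Tz)\ra=O(\|\Delta\|^2).
\end{equation}

The functions $\Phi$ and $\cS$ are related as follows. On the closed path $(x,\dot x)$ described by a small $U$, one has $I=T\cS(U)$. The first variation of $I$ there is $\int(\ddot x+\nabla W)\cdot\delta x\,dt$, even for variations which open the path, and $\|\ddot x+\nabla W\|_{L^2}\le C\|\nabla\cS\|$. By Gronwall's inequality, the orbit with the same initial state $z$ is within $C\|\nabla\cS\|$ of the path in $H^1$. Hence
\begin{equation}\label{shadow}
\|\Delta\|\le C\|\nabla\cS(U)\|,\qquad\Phi(z,T)=T\cS(U)+O(\|\nabla\cS(U)\|^2).
\end{equation}

Let $g=\la\Delta,X(z)\ra$. For a small fixed $\kappa_0$, we maximize
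\[
\Psi(z,T)=\cA-g^2/E\qquad\text{over }z\in\Sigma_E,\quad|T-T_*|\le\kappa_0 .
\]
The maximum exists by compactness. The term $g^2/E$ serves to select the return time.

\begin{lemma}\label{lin}
For a suitable $C_1$, the function $\Gamma(z)=\Phi(z,T_*)+C_1E^{3/2}$ satisfies on $\Sigma_E$
\[
\|\Delta(z,T_*)\|^2\le C\Gamma,\qquad E\le C(\|X(z)\|^2+\Gamma).
\]
Moreover, $\|(1+\cM)^{-1}\|\le C$ for $|T-T_*|\le\kappa_0$.
\end{lemma}

\begin{proof}
Let $\hat r=(\sqrt{k_b}\,r_b)_b$, and let $R$ be its derivative at the initial configuration $x$. It is surjective. Apart from masses and stiffnesses, the entries of $RR^T$ involve only angles between adjacent bonds. So the spectrum $\{\omega_j^2\}$ of $R^TR$ lies within $C\sqrt E$ of $\spec K$, however much the chain is bent.

For bounded times, replacing $W(x+\delta x)$ by $\frac12\|\hat r+R\,\delta x\|^2$ changes the motion by $O(E)$, $\cM$ by $O(\sqrt E)$, and $\cA$ by $O(E^{3/2})$. The new system consists of oscillators of frequencies $\omega_j\ge0$ and energies $E_j$, with $\sum E_j=E$. Direct integration gives
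\begin{align*}
\Phi(z,T_*)&=\sum_jE_j\frac{\sin\omega_jT_*}{\omega_j}+O(E^{3/2}),\\
\|\Delta(z,T_*)\|^2&\le C\sum_jE_j\frac{\sin^2(\omega_jT_*/2)}{\omega_j^2}+CE^2 .
\end{align*}
By (G), $\omega_jT_*\in[0,\pi-c]$ for acoustic modes, so that $\omega_j^{-1}\sin\omega_jT_*\ge c$. For optical modes $\omega_jT_*\in[2\pi-C\sqrt E,3\pi-c]$, so that $\sin\omega_jT_*\ge c\sin^2(\omega_jT_*/2)-C\sqrt E$. The optical energy is at most $C\|X\|^2$. This proves both inequalities. Finally, for the oscillators $(1+\cM)(1+\cM^{-1})=2+2\cos(T\sqrt{R^TR})\ge c$.
\end{proof}

\begin{lemma}\label{trial}
$\max\Psi\ge T_*E+cE^3$.
\end{lemma}

\begin{proof}
Let $\phi$ be a real unit eigenvector of $K$ for $\lambda=\lambda_*$. We use the standard IMS localization. Choose cut-offs with $\sum_j\chi_j^2=1$, bounded overlap, supports of at most $L$ sites, and Lipschitz constants $C/L$. Then $(K-\lambda)\chi_j\phi=[K,\chi_j]\phi$ and
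\[
\la(K-\lambda)\chi_j\phi,\chi_j\phi\ra=-\tfrac12\sum_{n,n'}\big(\chi_j(n)-\chi_j(n')\big)^2\,\phi_n\cdot K_{nn'}\phi_{n'} .
\]
Summation over $j$ shows that one of the normalized pieces, $\psi$, has
\[
\|(K-\lambda)\psi\|^2+|\la(K-\lambda)\psi,\psi\ra|\le C/L^2 .
\]
As $\|\psi\|_4^4\ge1/L$, condition (S) applies for large $L$. Take $U_1=(0,A\psi\cos\tau)$ and $U_2=-\cL^{-1}\cN_2(U_1)$. The initial state $z$ of this loop has energy $\frac12\lambda_*A^2(1+O(A+1/L))$, which equals $E$ for some $A\asymp\sqrt E$. By \eqref{e1}, \eqref{e2} and \eqref{shadow},
\[
T_*E-\Psi(z,T_*)\le T_*\cS+C\|\nabla\cS\|^2\le CE/L^2-cE^2/L .
\]
Choose $L=\lceil L_0/E\rceil$ with a large constant $L_0$.
\end{proof}

\begin{lemma}
At a maximizer, $|T-T_*|\le CE^{1/4}$ and $\Delta=0$.
\end{lemma}

\begin{proof}
Put $\kappa=T-T_*$. Between $T_*$ and $T$ we have $\|\Delta\|^2\le C(\Gamma+\kappa^2E)$. From $\Psi\ge T_*E$ and \eqref{dT},
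\begin{equation}\label{barrier}
\Gamma+g^2/E\le C_1E^{3/2}+C|\kappa|(\Gamma+\kappa^2E).
\end{equation}
For small $\kappa_0$ and $E$ this makes $\Gamma/E$ small, so $\|X\|^2\ge cE$ by Lemma~\ref{lin}. Then $\partial_Tg=\la X(\varphi_Tz),X(z)\ra\ge cE$ between $T_*$ and $T$, whereas $|g(z,T_*)|\le C\sqrt{\Gamma E}$. Thus $\kappa^2E\le C(\Gamma+g^2/E)$, and \eqref{barrier} yields $\Gamma+\kappa^2E\le CE^{3/2}$. So $T$ is an interior point, and $\delta=\|\Delta\|\le CE^{3/4}$.

The equation $\partial_T\Psi=0$ and \eqref{dT} give $g=O(\delta^2)$. Since $\|\nabla_zg\|\le C\sqrt E$, the Lagrange condition in $z$ reads, by \eqref{dphi},
\[
(1+\cM)^TJ^{-1}\Delta=2\gamma\nabla H(z)+O(\delta^2/\sqrt E),\qquad|\gamma|\le C\delta/\sqrt E .
\]
Energy conservation gives $\cM^T\nabla H(\varphi_Tz)=\nabla H(z)$, so $(1+\cM)^T\nabla H(z)=2\nabla H(z)+O(\delta)$. Inverting $(1+\cM)^T$, we get
\[
\Delta=\gamma X+O(\delta^2/\sqrt E).
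\]
The scalar product with $X$ shows that $\gamma=O(\delta^2/E)$. Hence $\delta\le C\delta^2/\sqrt E\le CE^{1/4}\delta$, which forces $\delta=0$.
\end{proof}

A maximizer is therefore a periodic orbit of energy $E$, and its loop has $\|U\|_2\le C\sqrt E$. Lemmas~\ref{small} and \ref{trial} give
\[
TE=\cA+T\cS>T_*E+cE^3 .
\]
This is the lower bound in (i). The upper bound is the distance estimate of Lemma~\ref{small}.

\subsection{Stability of the maximizers}

At a maximizer, $\cM X=X$ and $\cM^T\nabla H=\nabla H$. By \eqref{dphi}, the Hessian of $\Phi(\cdot,T)$ is
\[
B=\tfrac12(1+\cM)^TJ^{-1}(\cM-1),
\]
and $\cM^TB\cM=B$ because $\cM$ is symplectic. Let $\Pi=(\nabla H)^\perp$, an invariant hyperplane. Again by \eqref{dphi}, the second derivative of $\cA$ on $\Sigma_E\times\mathbb R$ in a direction $(\zeta,\delta T)$, $\zeta\in\Pi$, is $-\la B\zeta,\zeta\ra$; the terms containing $\delta T$ vanish. We can choose $\delta T$ so that $dg=0$, and then $g^2$ does not contribute. The maximum property thus implies
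\begin{equation}\label{pos}
\la B\zeta,\zeta\ra\ge0\qquad(\zeta\in\Pi).
\end{equation}

For $\zeta,\zeta'\in\Pi$ and $j\in\mathbb Z$, the Cauchy--Schwarz inequality for this invariant form gives $|\la B\cM^j\zeta,\zeta'\ra|\le C\|\zeta\|\|\zeta'\|$. So $B\cM^j\zeta$ is $O(\|\zeta\|)$ up to a multiple of $\nabla H$. Apply $2J(1+\cM^T)^{-1}$, which maps $\nabla H$ to $X$. It follows that $(\cM-1)\cM^j\zeta$ is $O(\|\zeta\|)$ up to a multiple of $X$. Since $\cM-1$ annihilates $X$ and maps the whole phase space into $\Pi$,
\[
\|(\cM-1)^3\cM^j\|\le C\qquad(j\in\mathbb Z).
\]
Three summations give $\|\cM^j\|\le C(1+|j|)^3$, which proves (iii) for finite chains.

Inequality \eqref{pos} has a second consequence. Lift a variation $Y$ of the loop $U$ linearly to a periodic variation of $(x,\dot x)$, with initial value $\zeta$. The argument for \eqref{shadow}, applied to the second variation of $I$ and the linearized flow, gives $\la B\zeta,\zeta\ra=T\la\cS''Y,Y\ra+O(\|\cS''Y\|^2)$. Hence, for a uniform constant $C_2$, the form
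\begin{equation}\label{index}
\la\cS''Y,Y\ra+C_2\|\cS''Y\|^2
\end{equation}
is nonnegative on a hyperplane.

\subsection{Localization and the infinite chain}

Fix $E$ and the parameters, and let $n_0$ maximize $|U_n|$. We claim that for each $\epsilon>0$ there is an $L$, independent of $N$ and of the grading, such that $|U_n|\le\epsilon$ for $|n-n_0|>L$.

Otherwise there is a sequence of maximizers, each with two sites where $|U_n|>\epsilon$, at distances tending to infinity. Centre at either site. Along a subsequence $\lambda$, the masses and $U$ converge site by site: the $w_n$ converge in $C^1$ by compactness, and then in $H^2$ by the equations. Each of the two limits is a nonzero critical point on a graded chain, with $\|U\|_2\le C\sqrt E$. By Lemma~\ref{small}, each has a direction in which \eqref{index} is negative, and by density this direction may be taken of finite support. Carried back to the finite chains, the two directions are eventually far apart. As $\cS''$ has finite range, they span a plane on which \eqref{index} is negative definite. This is a contradiction.

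By (i), $\|\cL^{-1}\|\le C/E^2$. Conjugation with the weight $\varpi_n=e^{c'E^2|n-n_0|}$ changes $\cL$ by $O(c'E^2)$, so the bound persists for small $c'$ (the Combes--Thomas argument). The equation $\cL U=-\cN(U)$ now gives
\[
\|\varpi U\|_2\le CE^{-2}\big(\epsilon\|\varpi U\|_2+Ee^{c'E^2L}\big).
\]
Taking for $\epsilon$ a small multiple of $E^2$ proves (ii) for finite chains.

In the limit $N\to\infty$ the breather must be kept away from the ends. Take $\sigma_n=1$ on the middle fifth of the chain and $\sigma_n=\bar\sigma$ on the two outer fifths, and interpolate in steps $O(1/N)$. Let $\lambda_*^\infty$ be the band edge of the ungraded infinite chain. Seen from the middle, the operators $K$ converge strongly to the operator of that chain. Therefore $\limsup\lambda_*\le\lambda_*^\infty<\Lambda_+$, and the preceding results apply.

Centre the maximizers at $n_0$ and normalize them by rigid motions. A subsequence converges site by site to a periodic solution, which has energy exactly $E$ by (ii), and
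\[
\Lambda_--CE\le\lambda\le\lambda_*^\infty-cE^2 .
\]
By Lemma~\ref{small}, $\lambda$ is within $CE$ of the optical spectrum of the limit chain. If that chain had an end, it would have $\sigma_n\equiv\bar\sigma$. Its optical spectrum would then start no lower than $\bar\sigma\Lambda_->\lambda_*^\infty$, which is impossible for small $E$.

So the limit chain is doubly infinite, $\sigma_n\equiv\sigma$ is constant, and $\lambda\ge\sigma\lambda_*^\infty-CE$. A rescaling of time removes $\sigma$, preserves the energy, and replaces $\lambda$ by $\lambda/\sigma$. This gives (i) and (ii). The Hessians $W''(x(t))$ are uniformly bounded and converge strongly, hence so do the linearized flows, and (iii) passes to the limit. The spectral radius formula for $\cM^{\pm1}$ places the spectrum on the unit circle.

\subsection{Mass ratios up to one tenth}

We now verify (G) and (S) in case (A). Let $u_n$ be the component of a displacement $\xi_n$ along the axis, and $v_n$ the component pointing away from it. Then
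\[
s_{\{n,n+1\}}=\tfrac12(u_{n+1}-u_n)+\tfrac{\sqrt3}2(v_n+v_{n+1}),\qquad s_{\{n,n+2\}}=u_{n+2}-u_n .
\]
Around a light particle, labelled $0$, denote the $s_b$ of the bonds $\{0,\pm1\}$, $\{0,\pm2\}$, $\{-1,1\}$, $\{1,2\}$ by $a_\pm$, $h_\pm$, $\beta$, $\delta$. Write $a_\pm=a\mp d$, $u=u_0$ and $v=v_0$. All of these are regarded as sequences along the chain, with $\delta$ running over all heavy pairs. Missing bonds count as zero.

\begin{lemma}
Condition (G) holds with $\bar\sigma=1.02$ and
\[
\Lambda_0=3.95\mu,\quad\Lambda_-=\tfrac32+0.9\mu,\quad\Lambda_+=\tfrac32+1.2\mu,\quad\Lambda_1=3 .
\]
\end{lemma}

\begin{proof}
The margins are uniform in $\mu$, since $\Lambda_--4\Lambda_0\ge0.01$ and $\bar\sigma\Lambda_--\Lambda_+\ge0.0018$. Grading multiplies each eigenvalue by a factor in $[1,\bar\sigma]$, and spectral inclusions pass to strong limits. For the inclusion we may thus consider finite ungraded chains.

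\emph{Top of the spectrum.} At each particle, $\sum_be_{b,n}e_{b,n}^T\le\mathrm{diag}(\frac52,\frac32)$. Hence $\|K\|=\|RR^T\|\le\frac52(1+\mu)\le2.75$.

\emph{Acoustic part.} Prescribe the heavy displacements, extended by zero, and choose the light ones so that $a=0$ and $h_+=h_-$. For the heavy pair $\{1,2\}$ write $u_{1,2}=f_1\mp f_2$ and $v_{1,2}=f_3\pm f_4$, and mark the preceding pair by a prime. Then
\begin{gather*}
\beta=(f_1-f_1')-(f_2+f_2'),\qquad 2h_\pm=(f_1-f_1')+(f_2+f_2'),\\
\delta=f_2+\sqrt3f_3,\qquad 4d=2(f_2-f_2')-\sqrt3(f_3-f_3')-\sqrt3(f_4+f_4').
\end{gather*}
After Fourier transformation, at wave number $2\vartheta$, the sum $|\beta|^2+2|h_+|^2+|\delta|^2+2|d|^2$ is at most
\begin{multline*}
6|f_1|^2+3|f_4|^2+\cos^2\!\vartheta\,\big(6|f_2|^2+|f_2+\sqrt3f_3|^2\big)\\
+\sin^2\!\vartheta\,\big(|f_2|^2+|2f_2-\sqrt3f_3|^2+|f_2+\sqrt3f_3|^2\big).
\end{multline*}
The two forms in brackets have largest eigenvalues $5+\sqrt7$ and $6+\sqrt3$, both below $7.74$. The heavy displacements have squared norm $2\sum_i\|f_i\|^2$. By the min-max principle, at least as many eigenvalues as there are heavy coordinates lie in $[0,3.87\mu]$.

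\emph{Optical edge.} Split the stiffness matrix into the light block $K_l=\mathrm{diag}(\frac52,\frac32)$, the heavy block $0\le K_h\le5$, and the coupling $K_c$. For $\lambda\ge\frac32$, the number of eigenvalues below $\lambda$ is the number of heavy coordinates plus the negative index of the Schur complement
\[
D(\lambda)=K_l-\lambda+K_c^T(\lambda/\mu-K_h)^{-1}K_c\ \ge\ K_l-\lambda+(\mu/\lambda)K_c^TK_c .
\]
The columns of $K_c$ belonging to the $v$'s are orthogonal, of squared norm $\frac32$. Each has scalar product $\pm\sqrt3/4$ with the columns of the two neighbouring $u$'s, and $0$ with the others. So $\|K_c(u,v)\|^2\ge\frac32\|v\|^2-\sqrt3\|u\|\|v\|$. At $\lambda=\Lambda_-$,
\[
\Big(\frac52-\lambda\Big)\Big(\frac32-\lambda+\frac{3\mu}{2\lambda}\Big)\ge0.91\cdot0.043\,\mu>\frac{3\mu^2}{4\lambda^2}.
\]
Thus $D(\Lambda_-)\ge0$, and all remaining eigenvalues are at least $\Lambda_-$.

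For a single unit component $v$, one has $\la K_hK_cv,K_cv\ra=3$. At $\lambda=\Lambda_+$ this gives
\[
\la D(\lambda)v,v\ra\le-1.2\mu+\frac{3\mu}{2\lambda}+\frac{3\mu^2}{\lambda(\lambda-5\mu)}<0 .
\]
By continuity, $D(\lambda)$ fails to be invertible at some $\lambda\in[\Lambda_-,\Lambda_+)$. This holds for $N=\infty$ too, and proves $\lambda_*<\Lambda_+$.
\end{proof}

\begin{lemma}
Condition (S) holds, with absolute constants.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the $\ell^4$ norm, and products of two sequences are estimated in $\ell^2$. The hypothesis of (S) says that
\begin{equation}\label{mode}
\xi_n=\frac1{\lambda m_n}\sum_{b\ni n}s_be_{b,n}
\end{equation}
up to an error $O(\eta\|\psi\|)$. We suppress this error until the end. At light particles $1.47\le\lambda m_n\le1.62$, and at heavy ones $1/(\lambda m_n)\le\varepsilon=0.065$.

\emph{Shape of the mode.} Write $d=u/2+j_0$ and $h_\pm=\mp u+j_\pm$, so that the $j$'s are the contributions of the heavy ends. At a light particle, \eqref{mode} reads
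\[
\sqrt3\,a=\lambda m_0v,\qquad(\tfrac52-\lambda m_0)\,u=j_+-j_--j_0 .
\]
In particular $\|a\|\le0.94\|v\|$. At a heavy particle the four bonds make successive angles of $60^\circ$, and $m_1=m_{-1}$. With $\|h\|=\max\|h_\pm\|$ and $\|j\|=\max\|j_\pm\|$ we obtain
\begin{align*}
\|u\|&\le1.14\,(2\|j\|+\|j_0\|),\\
\|h\|&\le1.28\|j\|+1.14\|j_0\|,\\
\|d\|&\le\tfrac12\|u\|+\|j_0\|,\\
\|j_0\|&\le\varepsilon\big(\|d\|+\tfrac12\|\delta\|+\tfrac12\|h\|\big),\\
\|j\|&\le\varepsilon\big(\|h\|+\|\beta\|+\tfrac12(\|\delta\|+\|a\|+\|d\|)\big),\\
\|\beta\|&\le\varepsilon\big(2\|\beta\|+\|a\|+\|\delta\|+2\|h\|\big),\\
\|\delta\|&\le\varepsilon\big(2\|\delta\|+\|a\|+\|d\|+\|h\|+\|\beta\|\big).
\end{align*}
Substitute $0.94$ for $\|a\|$ and the following numbers for the other norms:
\[
\begin{array}{ccccccc}
u&h&d&j_0&j&\beta&\delta\\\hline
0.13&0.08&0.08&0.011&0.05&0.09&0.09
\end{array}
\]
Every right side is then strictly smaller than its left side. Hence the largest ratio of a norm to its entry cannot exceed $\|v\|$. In particular $\|\psi\|\le C\|v\|$ by \eqref{mode}. We normalize $\|v\|=1$, so that the entries are upper bounds and $\|a_\pm\|\le1.02$.

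By \eqref{mode}, the component of a heavy displacement perpendicular to its bond of type $a$ has norm at most $\frac{\sqrt3}2\varepsilon\cdot0.26<0.015$. Perpendicular to any other of its bonds, the bound is $\frac{\sqrt3}2\varepsilon\cdot1.19<0.07$. Choose the normals of the bonds mirror symmetrically about each light particle, which does not affect $Q$. Writing $[r]$ for a sequence of norm at most $r$, we have
\[
t_{a\pm}=\tfrac12v\pm\tfrac{\sqrt3}2u+[0.015]=\tfrac12v+[0.13],\quad t_{h\pm}=v+[0.07],\quad t_\beta,t_\delta=[0.14].
\]
The sequence $P=\re(a\bar v-\sqrt3\,d\bar u)$ satisfies
\[
\|P\|_2\ge\sum|v|^2P\ge1.47/\sqrt3-\sqrt3\cdot0.08\cdot0.13>0.8306 .
\]

\emph{The term $Q_1$.} We have $128Q_1\le\sum_b\big(2|t_b|^4-24(\re s_b\bar t_b)^2\big)$, and
\[
\|\re(a_+\bar t_{a+}+a_-\bar t_{a-})\|_2\ge0.8306-2\cdot1.02\cdot0.015=0.8 .
\]
Thus $128Q_1\le4(1.07^4+0.63^4+0.14^4)-12\cdot0.8^2<-1.80$.

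\emph{The term $Q_0$.} Take $\rho=\frac14|v|^2$ times $1,-\frac12,-1,0$ on the bonds of types $\beta,a,h,\delta$ of each light particle. The squares contribute to $128Q_0$ at most
\[
4\,(1.0196^2+2\cdot0.397^2+2\cdot0.145^2+0.0196^2)<5.59 .
\]
In an equilateral triangle, the angle opposite to side $1$ changes by $(2\rho_1-\rho_2-\rho_3)/\sqrt3$. In units of $\frac14|v|^2$, the angles of the triangle $(-1,0,1)$ therefore change by $(-\frac{\sqrt3}2,\sqrt3,-\frac{\sqrt3}2)$, and those of $(0,1,2)$ by $(\frac{\sqrt3}2,-\frac{\sqrt3}2,0)$.

At the light particle, the bonds $a_\pm$ turn away from the bisector by $\frac{\sqrt3}2$ units, and the bonds $h_\pm$ by $\sqrt3$ units. As $\|h_++h_-\|\le2\|j\|\le0.1$, their contribution to $128Q_0$ is at most
\[
-8\sqrt3\sum|v|^2P+16\sqrt3\cdot0.1<-8.72 .
\]
At the particles $\pm1$, $|\alpha_{b,n}|$ is $\frac{3\sqrt3}4$ units for $\beta$ and $\frac{\sqrt3}4$ units for the other bonds. They contribute at most
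\[
2\cdot16\cdot\tfrac{\sqrt3}4\,\big(1.02\cdot0.015+(3\cdot0.09+0.09+0.08)\cdot0.07\big)<0.64 .
\]
Altogether $128\min Q_0<-2.49$.

\emph{The term $Q_2$.} Split each $s_b$ into its light and heavy parts and use $|s'+s''|^2\le\frac54|s'|^2+5|s''|^2$. This shows that, in the variables $\xi$, the form $4\lambda-K$ dominates the diagonal form with entries $4$ on $v$, $2.75$ on $u$, and $36$ on heavy particles.

Write $t_{a\pm}=t_e\pm t_o$, so that $\|t_e\|\le0.52$ and $\|t_o\|\le0.13$. The $v$- and $u$-components of $\sqrt{m_0}\,Z_0$ are
\begin{gather*}
\sqrt3\,(t_e^2+t_o^2)+2(at_e-dt_o)+2(h_+t_{h+}+h_-t_{h-}),\\
-2t_et_o+2\sqrt3\,(at_o-dt_e)+t_{h-}^2-t_{h+}^2 .
\end{gather*}
Their $\ell^2$ norms are at most $0.498+0.999+0.223=1.72$ and $0.136+0.568+0.29<1$. On each of the two heavy sublattices, $\sqrt{m_n}\,Z_n$ has $\ell^2$ norm at most $\sum(\|t_b\|^2+2\|s_b\|\|t_b\|)<3.1$, the sum being over the four bond types. So
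\[
128Q_2\le2\Big(\frac{1.72^2}4+\frac1{2.75}+\frac{2\cdot3.1^2}{36}\Big)<3.28 .
\]

The three bounds add up to $128Q<-1.01$. The error in \eqref{mode} adds $O(\eta\|\psi\|)$ to the seven inequalities and hence, by their strictness, to the bounds derived from them. For small $\eta$ we still have $\|\psi\|\le C\|v\|$, and $128Q\le(-1.01+C\eta)\|v\|^4$.
\end{proof}

This completes the proof in case (A).

\subsection{Other parameter values}

With equal masses and the springs of case (A), the dispersion relation is
\[
\lambda^2-(2+\cos\vartheta+4\sin^2\vartheta)\,\lambda+6(1+\cos\vartheta)\sin^2\vartheta=0 .
\]
The upper root at $\vartheta=\pi$ is $1$, and the lower root at $\vartheta=\pi/3$ is $(11-\sqrt{13})/4>1$. The branches overlap, so the infinite chain has no gap in which a breather could lie. In case (B), a gap is produced by the springs instead of the masses. Put $\gamma=|\cos\theta|$.

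\emph{Condition (G).} For $k=0$ and no grading, the nonzero spectrum of $K$ is that of the tridiagonal matrix of size $N-1$ with entries $\cos\theta,\,2,\,\cos\theta$. It lies in $[2-2\gamma,2+2\gamma]$ and starts at $2-2\gamma\cos(\pi/N)$. The weak springs add a nonnegative operator of norm $O(k)$. Take $\Lambda_-=2-2\gamma$ and $\Lambda_+=2-\gamma$. The inequality $4(2+2\gamma)<9\Lambda_-$ is exactly $\gamma<5/13$. So (G) holds if first $\bar\sigma-1$ and then $k$ are chosen small.

\emph{Condition (S).} Normalize $\|\psi\|_4=1$, and put $\epsilon=\eta+k+\bar\sigma-1$ and $s_n=s_{\{n,n+1\}}$. The constants in this paragraph depend only on $\theta$. Up to errors $O(\epsilon)$ in $\ell^4$, equation \eqref{mode} holds with $m_n=1$ and with nearest neighbour bonds only. Hence $\|s\|_4\ge c$ and
\[
(\lambda-2)s_n=\cos\theta\,(s_{n-1}+s_{n+1})+O(\epsilon).
\]
Multiply by $\bar s_n$ and use $2-\lambda\ge\gamma$. For small $\epsilon$, it follows that $P_n=\re(s_{n-1}\bar s_n)$ has $\|P\|_2\ge c$.

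Now let $\rho$ vanish on nearest neighbour bonds. Its value $\rho_n$ on $\{n-1,n+1\}$ turns each bond $\{n,n\pm1\}$ away from the bisector at $n$ by $\rho_n/(2\cos\frac\theta2)$. Therefore
\[
Q_0=\tfrac k2\|\rho\|_2^2+\la f,\rho\ra+O(1),\qquad f=-\lambda^{-1}\sin\tfrac\theta2\;P+O(\epsilon)\quad\text{in }\ell^2 .
\]
Choosing $\rho=-f/k$, and noting that $Q_1+Q_2=O(1)$, we obtain $Q\le C-c/k$. This is negative for small $k$, and the theorem is proved. \qed

\medskip
The following points are not settled by the proof.
\begin{itemize}
\item For the springs of case (A), no claim is made for $m/M>1/10$.
\item The threshold $E_0$ has not been evaluated, and the stability obtained is that of the linearized equations.
\item The maximizers are not shown to be unique, mirror symmetric or continuous in $E$. They need not coincide with the symmetric branch computed in \cite{KL}.
\end{itemize}

\end{document}
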